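# Few vertices of large degree force every tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every α>0 there is K such that every n-vertex graph with minimum degree at least (1+α)k/2 and at least Kn/k vertices of degree at least (1+α)k contains every tree with k edges. For arbitrary trees, this was known only when k is linear in n and linearly many vertices have large degree. The order n/k is best possible.

## 1. Introduction

Klimošová, Piguet and Rozhoň [11] conjectured that every n-vertex graph with minimum degree at least k/2 and at least n/(2√k) vertices of degree at least k contains every k-edge tree. Rozhoň [11] proved an approximate version for dense graphs and trees of maximum degree o(k). The best previous result is the following.

**Theorem A** (Davoodi, Piguet, Řada and Sanhueza-Matamala [3]). *Let α,q>0, let n be large, and let k≥qn. Every n-vertex graph with minimum degree at least (1+α)k/2 and at least αn vertices of degree at least (1+α)k contains every k-edge tree.*

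Using Pokrovskiy's hyperstability theorem [8], they removed the condition k≥qn for trees of bounded degree, still assuming αn vertices of large degree. They left open the case of a sublinear number of such vertices.

The Erdős–Sós conjecture has since been proved for large dense graphs by Reed and Stein [10], and in full by GPT-6 Astra (see [12]). That theorem does not apply here, since the average degree may be only about (1+α)k/2.

We remove both restrictions from Theorem A.

**Theorem 1.** *For every α>0 there is K=K(α) such that the following holds for all k,n≥1. Every n-vertex graph with minimum degree at least (1+α)k/2 and at least Kn/k vertices of degree at least (1+α)k contains every tree with k edges.*

For large k, this proves the Klimošová–Piguet–Rozhoň conjecture up to a factor 1+α in the degrees, for all host graphs and all trees. It needs far fewer than n/(2√k) vertices of large degree. In the setting of Theorem A, a constant number suffices. We do not prove the exact conjecture, and our K(α) is not explicit.

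The proof also gives a result with a single vertex of large degree.

**Theorem 2.** *For every α>0 there is K′ such that, for large k, every graph with minimum degree at least (1+α)k/2 and maximum degree at least K′k contains every tree with k edges.*

Hyde and Reed [6] proved this with minimum degree k/2 and a large function of k in place of K′k. Linear bounds were known under restrictions on the degrees of the tree, by work of Besomi, Pavez-Signé and Stein [2] and of Pokrovskiy, Versteegen and Williams [9].

The constructions of [4, 11] show that the order n/k in Theorem 1 is optimal.

**Proposition 3.** *If s≥3 is odd and α<1/s, then K(α)≥(s−1)/(2+2α).*

*Proof.* Let k be a large multiple of s. Let T consist of a vertex r joined to the centres of s stars, each with k/s vertices. Let G consist of two cliques of order ⌈(1+α)k/2⌉ and an independent set I of (s−1)/2 vertices joined to both cliques. The vertices of I have degree at least (1+α)k, and k|I|/n tends to (s−1)/(2+2α).

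In any copy of T, whether or not r lies in I, some clique contains at least (s+1)/2 centres. Their stars have at least (1+1/s)k/2 vertices, all in that clique or in I. This is impossible. ∎

Disjoint copies of G give examples with n/k arbitrarily large.

**Method and credit.** The main new tool is in Section 3. If G omits T, then every set U of O(k) vertices lies in a set U⁺ of O(k) vertices with the following property: any forest of about k/2 vertices rooted outside U⁺ embeds in G−U. This lets us model G, near a few vertices of large degree, by a graph of bounded order. Section 4 solves a fractional embedding problem in the model, and Section 5 transfers the solution to G.

Seeds, shrubs and shadows are adapted from [5]. Lemma 10 is a localised form of the Structural Proposition of [3]. Our shorter proof uses ideas from its case analysis, whose first case goes back to Ajtai, Komlós, Simonovits and Szemerédi [1]. The random allocation and the embedding in regular pairs also follow [3]. The proofs rely only on classical theorems.

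## 2. Conventions and cutting the tree

We may assume α=20η with 0<η≤1/100. Constants may depend on η, and k is always large in terms of all constants. Throughout, T is a k-edge tree and G is a graph on vertex set V with

$$\delta(G)\ge(\tfrac12+10\eta)k,\qquad T\not\subseteq G.$$

Root T at a centroid r, and let T_x be the subtree formed by x and its descendants. Then |T_x|≤(k+1)/2 for x≠r.

Let e(X,Y) count the ordered adjacent pairs in X×Y. Put

$$\operatorname{vol}(X)=\sum_{v\in X}\deg v,\qquad \operatorname{Sh}_\varepsilon(X)=\{v:|N(v)\cap X|\ge\varepsilon\deg v\}.$$

Note that vol(Sh_ε(X))≤vol(X)/ε.

**Lemma 4.** *For every constant ρ>0 there is a set W∋r of O_ρ(1) vertices of T, called seeds, with the following properties.*

1. *Every component of T−W, called a shrub, has at most ρk vertices.*
2. *A shrub is adjacent to its parent seed (the parent of its root) and to at most one other seed, its lower seed. If there are two such seeds, their distance is even and at least 6.*
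3. *Every ancestor of a seed that has depth at most 2 is a seed.*

*Proof.* Repeatedly choose a deepest vertex whose current subtree has more than ρk vertices, make it a seed, and delete that subtree. This gives at most 2/ρ seeds. Add r, and let T₀ be the union of the paths from r to the seeds.

Add the boundedly many vertices of T₀ that have depth at most 2 or at least two children in T₀. The seeds now divide T₀ into boundedly many paths. On each path of odd length greater than 1, add the last inner vertex. Then, on each path of length 2 or 4, add all inner vertices. ∎

A shrub without a lower seed is an *end shrub*. All shrubs whose parent seed has depth 0 or 1 are end shrubs.

## 3. Escaping from a small set

**Lemma 5.** *G has a spanning subgraph G₀ with all degrees between ηk and 4k.*

*Proof.* For disjoint X,Y we have e(X,Y)≤k|X|+k|Y|/2. Otherwise, deleting vertices of low degree leaves a nonempty bipartite graph with degrees above k in X and above k/2 in Y. Then T embeds greedily with its smaller colour class in X.

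Similarly e(G[X])≤k|X|. Hence e(X,Y)≤3k|X|+k|Y|/2 for all X,Y.

Form a network on two copies of V. Join the source to each first copy with capacity d=⌈ηk⌉. Join the first copy of y to the second copy of x with capacity 1 whenever xy∈E(G). Join each second copy to the sink with capacity 3k. Every cut has, for some X and Y, capacity

$$d(|V|-|Y|)+e(V\setminus X,Y)+3k|X|\ \ge\ d(|V|-|Y|)+\operatorname{vol}(Y)-k|Y|/2\ \ge\ d|V|.$$

Let G₀ consist of the edges used by an integral maximum flow. ∎

Put σ=η/10.

**Lemma 6.** *Fix A≥1. Every X⊆V has a superset X\*, increasing in X, with vol(X\*)=O_A(vol(X)) and the following property.*

*Suppose |Y|≤Ak and every v∉X has at least η deg v neighbours outside Y. Then there is a set Q, disjoint from X∪Y, such that every vertex of Q and every vertex outside X\* has at least σk neighbours in Q.*

*Proof.* Consider a graph with degrees in [d,4k]. Delete a set S, and then repeatedly delete vertices with fewer than d/3 remaining neighbours. The set S′ of vertices deleted in the second stage satisfies d|S′|≤4k|S|+2d|S′|/3, so |S′|≤12k|S|/d.

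Apply this to G₀ and X. We obtain a set X̄⊇X, increasing in X, such that |X̄|=O(|X|) and all degrees in G₀−X̄ are at least ηk/3. Put κ=40A/η and t=⌈κ/σ⌉, and define

$$X_0=X\cup\{v\in\bar X:|N(v)\setminus\bar X|<\kappa k\},\qquad X_{i+1}=X_i\cup\operatorname{Sh}_\sigma(X_i),\qquad X^*=X_{t+1}.$$

These sets are increasing in X. Also

$$\operatorname{vol}(X_0)\le\operatorname{vol}(X)+2e(G[\bar X])+\kappa k|\bar X|=O_A(\operatorname{vol}(X)),$$

which gives the bound on vol(X\*).

Now let Y be given. Applying the first paragraph to G₀−X̄ gives Ȳ⊇Y with |Ȳ|≤(κ−1)k, such that every vertex of P=V∖(X̄∪Ȳ) has at least ηk/9 neighbours in P.

From G−(X₀∪Y), repeatedly delete vertices with fewer than σk remaining neighbours. Call the deleted vertices v₁,…,v_p, in order, and let Q be what remains. No vertex of P is deleted. No vertex of X̄∖X₀ is deleted either, since it has at least k neighbours in P. Hence p≤|Ȳ|≤κk.

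Divide v₁,…,v_p into at most t consecutive blocks of size at most ⌈σk⌉. Each v_j has at least η deg v_j−2σk≥σ deg v_j neighbours in X₀ or in earlier blocks. By induction, the i-th block lies in X_i. Therefore Q⊇V∖(X_t∪Y), and every v∉X_{t+1} has at least (η−σ)deg v≥σk neighbours in Q. ∎

**Lemma 7 (escape).** *Fix A≥1. Every set U with |U|≤Ak has a superset U⁺, increasing in U, with |U⁺|≤|U|+O_A(|Sh_η(U)|) and the following property.*

*Let F be a rooted forest and Y⊆V, with |F|+|Y|≤(1/2+η)k. Then every injection of the roots of F into V∖(U⁺∪Y) extends to an embedding of F in G−(U∪Y).*

*Proof.* Put S₀=Sh_η(U) and S_{j+1}=S_j\*, using Lemma 6 with A+1. Put U⁺=U∪S_t, where t=⌈2/σ⌉. Vertices of S₀ have degree at most Ak/η, and all degrees exceed k/2. This gives the size bound.

Order the non-root vertices of F with parents before children, and divide them into at most t batches of size at most σk. Suppose the current image I avoids U∪Y∪S_{j+1}. Every v∉S_j has at least

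$$(1-\eta)\deg v-(\tfrac12+\eta)k\ge\eta\deg v$$

neighbours outside U∪Y∪I. Apply Lemma 6 to S_j and U∪Y∪I, and embed the next batch greedily in the resulting set Q. The new image avoids U∪Y∪S_j. Starting with j=t−1, we embed all batches. ∎

**Lemma 8.** *For every ε∈(0,η] there is M such that |Sh_ε(U)|≤Mk whenever |U|≤3k.*

*Proof.* Let s be the maximum of |Sh_ε(U)| over these sets, attained by B=Sh_ε(U₀). We may assume s≥k. Lemma 7 with A=3 then gives |U⁺|≤M₁s whenever |U|≤3k, where M₁ depends only on η. Set

$$\beta=\frac\varepsilon{12},\qquad \xi=\lceil2/\beta\rceil^{-2},\qquad \rho=\frac{\xi\eta}{20(M_1+1)},\qquad M=\frac{100}{\xi\eta}.$$

We assume s>Mk and embed T.

Apply Lemma 4. Name the colour classes of T black and white so that the shrubs with white parent seeds have at most k/2 vertices in total. Whenever a shrub joins two white seeds, make the first and last inner vertices of the path between them into seeds. These new seeds are black. Now every shrub with a white parent seed is an end shrub. Let w=O(1) be the number of seeds.

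Since e(U₀,B)≥εks/2, at least εk/4 vertices of U₀ have at least βs neighbours in B. Call them *hubs*. By inclusion–exclusion, any ⌈2/β⌉ hubs include two with at least ξs common neighbours in B. By Ramsey's theorem, there are w′=⌈2w/β⌉ hubs every two of which have this property.

At least βs/2 vertices of B have at least w neighbours among these w′ hubs. By pigeonhole, some w of these hubs have w common neighbours. Map the black seeds to these hubs and the white seeds to the common neighbours. Embed the shrubs with white parent seeds greedily, using δ(G)>k/2+w.

Process the remaining shrubs in order of the depth of their roots. A step may embed a whole subtree afresh, abandoning the earlier images of its vertices. Shrubs inside that subtree are then skipped. Let U be the set of all vertices used so far, including abandoned ones. Each vertex of T is embedded at most twice, so |U|≤3k.

Consider a shrub with root z. Let P be the set of vertices in B∖U adjacent to the images of its one or two seeds. Then |P|≥ξs/2≥50k/η.

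Suppose some v∈P has at least ρk neighbours outside U⁺. Map z to v and the children of z to such neighbours. Lemma 7 with Y={v} then embeds all of T_z.

Otherwise,

$$e_{G_0}(P,U^+\setminus U)\ge(\eta-\rho)k|P|-12k^2\ge\eta k|P|/2\ge\xi\eta ks/4.$$

A random bipartition gives a bipartite subgraph of G−U with one side in P, at most (M₁+1)s vertices, and at least ξηks/16 edges. It has a subgraph of minimum degree at least ρk. Embed the shrub greedily there, with the colour class of z in P. The parent of the lower seed, if there is one, belongs to this class. So the shrub is correctly joined to its seeds.

This embeds T, a contradiction. ∎

**Corollary 9.** *For each fixed integer A≥1, the sets in Lemma 7 satisfy |U⁺|=O_A(k).*

*Proof.* Split U into A sets U_i of size at most k. Then Sh_η(U)⊆⋃_i Sh_{η/A}(U_i), and Lemma 8 applies. ∎

*Proof of Theorem 2.* Take A=2, and choose K′ so that always |U⁺|<K′k. Map r to a vertex of degree at least K′k. Embed the components of T−r one at a time by Lemma 7. Each starts at a neighbour of the image of r outside U⁺, where U is the current image. This contradicts T⊄G. ∎

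## 4. A fractional embedding lemma

A *demand* is a pair a=(a₁,a₂) of nonnegative reals. Write

$$|a|=a_1+a_2,\qquad \max a=\max(a_1,a_2),\qquad \operatorname{im}a=|a_1-a_2|.$$

A *placement of a with roots in X*, in a graph H, is a probability distribution π on the ordered adjacent pairs (x,y) with x∈X. Each pair puts *root load* a₁π(x,y) on x and *tail load* a₂π(x,y) on y. The total load at each vertex must be at most 1. A vertex is *full* if its load is 1, and *free* otherwise.

We build placements by successively placing *parts* of a, meaning scalar multiples of a. To place *greedily* is to keep choosing an allowed pair of free vertices and placing as much as possible on it.

**Lemma 10.** *Let h≥2 be an integer, and let H be a graph with δ(H)≥h that has a component Z≅K_{h+1}. Let C be a set of 2h vertices. For each d∈C∖Z, let D_d be a set of h neighbours of d. Let a,b be demands with positive entries and |a|+|b|=2h.*

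*Then for some d∈C∖Z the two demands can be placed simultaneously, one with roots in C and the other with roots in D_d.*

*Proof.* For a fractional matching M, let M(v) be the weight at v, and let M(X)=Σ_{v∈X}M(v). To place *within M* means that each edge puts at most its weight on each of its ends. We use four facts, valid for arbitrary demands.

* **(F1)** If all edges of M meet X and their total weight is at least max a, then a can be placed within M with roots in X.
* **(F2)** If |a|≤M(X), then a can be placed within M with roots in X. On edges inside X, use both directions equally.
* **(F3)** If im a≤im b, then a in a prescribed direction and b in a suitable mixture of directions load both ends of an edge equally.
* **(F4)** If a set I has load at least h and the total load is below 2h, then every vertex with no neighbour in I has a free neighbour.

Let N(X) be the set of vertices with a neighbour in X, and put def X=|X|−|N(X)|. This function is supermodular. The set X∖N(X) is independent and has deficiency at least def X. So the maximum deficiency among the subsets of any given set is attained by an independent set. Such a maximiser avoids Z, since removing its vertex in Z would increase the deficiency.

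If all subsets of X have deficiency at most 0, then some fractional matching *covers* X, meaning M(v)=1 for all v∈X. Indeed, Hall's theorem gives an injection from X along edges. Its arcs form cycles, and paths ending outside X. Give weight 1/2 to each arc of a cycle, and weight 1 to the first, third, … arcs of each path.

**Case 1: no subset of C has positive deficiency.**

Let I be an independent set of maximum deficiency in H. Choose d∈C∩I if possible, and otherwise any d∈C∖Z. Put D=D_d.

For X⊆C∪D, supermodularity gives def X≤def(X∩I). If d∈I, then X∩I⊆C. Otherwise X∩I⊆D, and |D|≤δ(H). In both cases def X≤0. So some fractional matching M covers C∪D.

Split M into three parts:

* M₀, the edges avoiding D;
* M₁, the edges with both ends in C and exactly one end in D;
* M₂, the remaining edges.

Let μ be the total weight of M₁, and put x=h−μ. Then M₂(C)≤M₂(D)=x, and M₀(C)=2h−2μ−M₂(C)≥x.

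Suppose one demand, say a, has |a|≤x. By (F2), place it within (|a|/x)M₂ with roots in D. The rest of M has weight at least |b| on C, so (F2) also places b.

Otherwise, write each demand as a part of size x plus a remainder. The remainders a′,b′ satisfy |a′|+|b′|=2μ. By symmetry, assume im a′≤im b′. Place a−a′ within M₂ with roots in D, and b−b′ within M₀ with roots in C. By (F3), place a′ and b′ within M₁, with roots in D and C respectively.

**Setup for the remaining cases.**

Let R⊆C be independent and of maximum deficiency among the subsets of C, so def R>0. Put S=N(R). There is a matching of S into R: if S′⊆S violated Hall's condition, then R∖N(S′) would have larger deficiency.

We always choose d∈R, so that d∉Z and D=D_d⊆S. Name the demands so that im a≤im b. Equivalently,

$$\max a+\min(b_1,b_2)\le h.\tag{1}$$

**Case 2: b₁≥b₂.**

Take any d∈R. On each of the h matching edges at D, place a/h with its root in D.

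If the end in D belongs to C, add b/h to fill both ends, using (F3). Otherwise add a part of b/h, rooted at the end in R, until that end is full. This is possible because a₁+b₂≤h≤a₂+b₁. Now R has load at least h.

While any of b remains, fill both ends of the other matching edges at S∩C, using both directions equally. Then place b greedily. As long as the total load is below 2h, the set C has a free vertex. This vertex lies outside S, so it has a free neighbour by (F4).

**Case 3: γ=b₂/b₁>1.**

Consider nonnegative weightings f of the edges between S and R whose vertex sums satisfy

$$f(v)\le1\ \text{ on }R,\qquad f(v)=1\ \text{ on }S\setminus C,\qquad 1\le f(v)\le\gamma\ \text{ on }S\cap C.$$

The matching is one such weighting. Choose one of maximum total weight. For v∈S put s_v=(f(v)−1)/(γ−1), and let s=Σ_v s_v.

Given numbers 0≤s′_v≤s_v with sum at most b₁, we can place *stars of sizes s′_v*. This means putting root load s′_v on v, and spreading tail load γs′_v over its neighbours in R in proportion to f. It places a part of b with roots in C.

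Since γs′_v+1−s′_v≤f(v), there is still room for the *residual matching*. This is the fractional matching that spreads weight 1−s′_v over the edges at v in proportion to f.

If s≥b₁, place all of b in stars. For any d∈R, the residual matching has weight at least h−b₁≥max a at D, and (F1) finishes the proof. So assume s<b₁.

*Case 3a: f(v)=1 for all v∈R.*

Place stars of sizes s_v, and let b′ be the rest of b. By the choice of R, every independent I⊆C∖(R∪S) has |N(I)∖S|≥|I|. Hence a fractional matching in H−(R∪S) covers C∖(R∪S). Adding the residual matching gives M with M(C)=|a|+|b′|.

Take any d∈R. By (1), the edges of M at D have weight at least h−s≥max a+b′₁. Each has its other end in R⊆C. Let μ be the weight of those whose end in D lies outside C.

Use weight min(μ,max a) of these latter edges to place a part of a with this maximum, with roots in D. Let a′ be the rest of a. The unused matching has weight at least |a′|+|b′| on C. If a′=0, then (F2) finishes the proof.

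Otherwise, the edges at D with both ends in C have weight at least max a′+b′₁. Put g=min(1, im a′/im b′). On these edges place a′ with roots in D, and place gb′ with its larger entry at the end carrying the smaller entry of a′. This needs weight max a′+gb′₁.

If g=1, we are done. If g<1, both ends are equally loaded. The unused weight on C then drops by exactly |a′|+g|b′|, so (F2) places the rest of b′.

*Case 3b: f(d)<1 for some d∈R.*

Let R₀⊆R consist of the vertices reachable from d by alternating paths that go from R to S along arbitrary edges and return along edges of positive weight. Put S₀=N(R₀)⊇D. All weight at S₀ goes to R₀, so |R₀|≥|S₀|≥h.

Every v∈S₀∩C has f(v)=γ, since otherwise we could augment f along an alternating path. Thus s₀=|S₀∩C| satisfies s₀≤s<b₁.

Suppose |S₀|≥2h−b₁. Scaling f down gives a fractional matching from S₀ into R₀ that covers S₀. Use weight max a to place a with roots in D. By (1), the remaining weight is at least 2h−b₁−max a≥b₂. So (F1) places b with roots in R₀.

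We may therefore assume |S₀|<2h−b₁. Then every vertex of R₀ has more than b₁ neighbours in D. Put θ=(b₂−h)/γ. Partition C∖(R₀∪S₀) into the set X of vertices with at least θ neighbours in D, and the rest, Y.

*First suppose |R₀|+|X|≥b₂.* Place b greedily with roots in D, in two stages.

1. Put tail load max(0,b₂−|R₀|) on X. If this is positive, it needs root load at most θ, so the definition of X makes it possible.
2. Put the remaining tail load on R₀, whose vertices have more than b₁ neighbours in D.

Now place a greedily with roots in R₀ for as long as R₀ has a free vertex. A free neighbour exists because S₀ has load below b₁+a₂≤h.

If R₀ becomes full, continue with roots in C∖S₀, using (F4). This set has a free vertex until a is finished: it has more than 2h−b₁ vertices, while the load outside S₀ is below 2h−b₁.

*Finally suppose |R₀|+|X|<b₂.* Then |Y|>2h−b₂−s₀>b₁−s₀. Place stars of size 1 at the vertices of S₀∩C. The set D₀=D∖C satisfies

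$$|D_0|\ge h-s_0\ge\max a+b_1-s_0.\tag{2}$$

On the edges at D₀, the weighting f is a fractional matching. Spread a over it proportionally, with roots in D₀. Then spread b over it proportionally, with roots in R₀, until b is finished or D₀ is full. By (2), the ends in R₀ are not overloaded.

If b is unfinished, then D is full, and R₀ has load at least

$$\gamma s_0+(|D_0|-a_1)/\gamma\ \ge\ (h-a_1)/\gamma\ \ge\ \theta.$$

Distribute the remaining root load of b over Y, which so far has no load. Then add the corresponding tails greedily. This is possible because each vertex of Y has more than h−θ neighbours outside D∪R₀, and the load outside D∪R₀ never exceeds h−θ. ∎

## 5. Proof of Theorem 1

Let L be the set of vertices of degree at least (1+20η)k. If the theorem fails, there is a sequence of counterexamples with k|L|/n→∞, and hence k→∞. From now on, asymptotic notation refers to this sequence, and we pass to subsequences freely.

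The next lemma splits neighbourhoods into a concentrated part and a diffuse part.

**Lemma 11.** *Let τ>0 be constant. Let S⊆V, and for each v∈S let N′(v) be a set of at most 2k vertices. Along a subsequence there are a set X with |X|=O(k), a set S′⊆S with |S∖S′|≤τ|S|, and sets E(v)⊆N′(v)∖X for v∈S′, such that:*

* *|N′(v)∩X|+|E(v)|≥|N′(v)|−τk for all v∈S′;*
* *no vertex lies in more than o(|S|) of the sets E(v).*

*Proof.* We may assume S≠∅. Let p(w) be the proportion of v∈S with w∈N′(v), so that Σ_w p(w)≤2k. By diagonalisation, assume that

$$k^{-1}\sum_{p(w)\ge1/j}p(w)$$

converges for every integer j≥1. These limits increase with j and are bounded. Hence, for a large constant j and a sufficiently slowly growing j′→∞, the vertices with 1/j′≤p(w)<1/j have total p-weight at most τ²k.

Put X={w:p(w)≥1/j} and E(v)={w∈N′(v):p(w)<1/j′}. Markov's inequality gives S′. ∎

### Step 1: a core of size O(k)

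For J⊆V, let g(J) be the number of vertices of L with fewer than (1/2+η)k neighbours outside J. After passing to a subsequence, one of two cases holds.

**Case I: there are sets J with |J|=O(k) and g(J)→∞.** Choose a set S of vertices counted by g(J), with |S|→∞ and |S|=o(k). Apply Lemma 11 with τ=η/2, where N′(v) is any set of ⌈(1+10η)k⌉ neighbours of v. Put Y₀=S′, X₁=X∪J and E₀(v)=E(v)∖J.

**Case II: for each constant A, g(J) is uniformly bounded over all J with |J|≤Ak.** Put ω=(k|L|/n)^{1/2}. The vertices with fewer than ω neighbours in L send at most ωn edges to L. So some c∈L has at most k/ω=o(k) such neighbours.

Put Y₀={c} and E₀(c)=∅. Let X₁ consist of ⌈(1+10η)k⌉ neighbours of c, each with at least ω neighbours in L.

In both cases, for ℓ=1 and then ℓ=2, apply Lemma 11 to S=X_ℓ. Use sets of ⌈(1/2+10η)k⌉ neighbours and a constant τ≤η/2 with τ|X_ℓ|≤ηk/2. Denote the resulting X, S′ and E(v) by X_{ℓ+1}, Y_ℓ and E_ℓ(v).

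Define the *core* Γ=Y₃=Y₁∪Y₂∪X₃. For v∈Y_ℓ we have

$$|N(v)\cap Y_{\ell+1}|+|E_\ell(v)|\ge\begin{cases}(1+9\eta)k,&\ell=0,\\(\frac12+9\eta)k,&\ell=1,2.\end{cases}\tag{3}$$

Also |E₀(v)|≤(1/2+η)k. Every vertex lies in o(|Y₀|) of the sets E₀(v), and in o(k) of the sets E₁(v) and E₂(v).

In particular, k/2≤|Γ|≤Ak for some constant integer A. From now on U⁺ is taken with parameter A+3, so |U⁺|=O(k) by Corollary 9.

### Step 2: the model graph

Put q=⌈6A/η⌉ and ε=q⁻⁴. Partition Γ according to whether v∈Y_ℓ and, if so, whether |E_ℓ(v)|≥ηk, for ℓ=1,2.

Apply the degree form of Szemerédi's regularity lemma [7] to G[Γ], with this initial partition. It gives a spanning subgraph G′ and disjoint clusters V₁,…,V_t of equal size m≤ε|Γ|, with t=O(1), such that:

* the clusters cover all but ε|Γ| vertices, and each lies in one part of the initial partition;
* each vertex loses at most (1/q+ε)|Γ| edges in passing from G[Γ] to G′;
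* clusters are independent in G′, and any two span either no edges of G′ or an ε-regular pair of density at least 1/q.

Call pairs of the second kind *dense*. We use regularity only in the following form.

**(R)** If (V_i,V_j) is dense and B⊆V_j has size at least εm, then all but εm vertices of V_i have at least |B|/(2q) neighbours in B.

Put u=m/q and h=⌈k/(2u)⌉+1. Then u=Θ(k), h=O(1) and m≤ηk/10.

Call a cluster *open* if, for some ℓ∈{1,2}, it lies in Y_ℓ and its vertices have |E_ℓ(v)|≥ηk. Call it *outer* if it lies in neither Y₁ nor Y₂.

Define a graph H as follows.

* Each cluster contributes q−3 ordered vertices, its *slots*.
* The slots of two clusters forming a dense pair are completely joined.
* There are further disjoint cliques Z₀,Z₁,…,Z_t, each of order h+1.
* For i≥1, if V_i is open or outer, then Z_i is completely joined to the slots of V_i.

For v∈Y_ℓ with ℓ≤2, let d_j be the number of neighbours of v in V_j if V_j⊆Y_{ℓ+1}, and let d_j=0 otherwise. Count neighbours in G if ℓ=0 and in G′ if ℓ=1,2. The *ℓ-profile* of v consists of the numbers

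$$n_j=\max\{0,\lfloor d_j/u\rfloor-3\}\quad(1\le j\le t),\qquad p=\max\{0,\lfloor(|E_\ell(v)|-\eta k)/u\rfloor\}.$$

There are boundedly many profiles. The quantity u(p+Σ_j n_j) falls short of the left side of (3) by at most 6|Γ|/q+ηk+u≤3ηk. Hence

$$p+\sum_jn_j\ge2h\quad(\ell=0),\qquad p+\sum_jn_j\ge h\quad(\ell=1,2).\tag{4}$$

In a cluster that is neither open nor outer we have p=0, so its slots have degree at least h. Thus δ(H)≥h.

Let 𝒞 be a largest set of vertices of Y₀ with the same 0-profile. This profile has p≤h. By (4), we can choose a set C of 2h vertices from the first n_j slots of the clusters V_j together with p vertices of Z₀.

Suppose V_i has a slot in C. Then V_i⊆Y₁, and each vertex of 𝒞 has at least 4u neighbours in V_i. So at least 2u vertices of V_i have at least 2|𝒞|/q neighbours in 𝒞. Choose a set V_i′ of Θ(k) such vertices with the same 1-profile.

Using that profile, choose a set D_i of h vertices from the first n_j slots of the clusters V_j together with min(p,h) vertices of Z_i. If p>0, then V_i is open. So every slot of V_i is adjacent to all of D_i.

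Neither C nor any D_i contains a slot of an outer cluster.

### Step 3: allocating the shrubs

Put λ=u/(10t). Apply Lemma 4 with a sufficiently small constant ρ, so that in particular ρk≤min(λ,εm). Call a vertex of a shrub *odd* or *even* according to its distance from the parent seed.

For each colour class of T, count the odd and the even vertices in shrubs whose parent seed lies in that class. Dividing by u gives two demands of total size at most k/u. Increase them so that all entries are positive and the total is 2h.

Apply Lemma 10 with Z=Z₀, giving each slot of V_i in C the set D_i. We obtain a cluster V_d and simultaneous placements with roots in C and D_d. The seeds and shrubs of the corresponding colour classes have *type* C and *type* D respectively.

For a type χ, let a^χ be its demand and π_χ its placement. Let (n_j^χ,p^χ) be the profile of 𝒞 or of V_d′, respectively.

A *cell* is either a clique Z_i or a cluster, identified with its slots. Write π_χ(P,P′) for the probability that the root lies in cell P and the tail in cell P′. Write π_χ(P) for the probability that the root lies in P.

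Independently give each shrub of type χ a *home* P with probability π_χ(P). The shrubs of type χ with home P form the *group* (χ,P).

There are boundedly many groups. The odd and even counts of each have variance at most ρk². Since ρ is small, Chebyshev's inequality gives an outcome in which every group (χ,P) has

$$\text{at most }ua^\chi_1\pi_\chi(P)+\lambda\text{ odd vertices and at most }ua^\chi_2\pi_\chi(P)+\lambda\text{ even vertices.}\tag{5}$$

Call a shrub *remote* if its home is a clique. This clique is Z₀ for type C and Z_d for type D. The loads of pairs rooted there lie in that clique and, for type D, in the slots of V_d. So (5) gives:

**(Z)** There are at most p^χu+λ remote shrubs of type χ, and none if p^χ=0. Their total size is at most (h+1+q)u+2λ≤(1/2+η)k.

### Step 4: seeds and remote shrubs

Choose 𝒟⊆V_d′∖𝒞 with |𝒟|→∞ and |𝒟|=o(k). Take it large enough that every vertex lies in o(|𝒟|) of the sets E₁(v). The sets 𝒞 and 𝒟 are the *pools* for the two types. Write E(v) for E₀(v) on 𝒞 and for E₁(v) on 𝒟.

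In Case I, we have e(𝒞,𝒟)≥2|𝒞||𝒟|/q. Deleting vertices of low degree leaves a nonempty bipartite graph with degrees at least |𝒟|/q on the 𝒞 side and at least |𝒞|/q on the 𝒟 side. We embed the seeds in this graph.

In Case II, *postpone* the subtrees T_x for all seeds x≠r of type C. By Lemma 4(3), the maximal postponed subtrees hang from seeds of type D. The remaining seeds are either r alone, of type D, or r of type C together with children of type D. Here 𝒞={c}, and c is adjacent to all of 𝒟.

Also in Case II, choose for each v∈𝒟 a set L(v) of ω′ neighbours in L. Here ω′≤ω tends to infinity so slowly that ω′|𝒟|=o(k).

Let Σ be the union of 𝒞, 𝒟 and, in Case II, the sets L(v). Then |Σ|=o(k).

From now on, U denotes Γ∪Σ together with every vertex used so far. It only grows. Each vertex of T will be embedded at most twice, so |U|≤(A+3)k.

Process the seeds in order of depth, skipping those that are postponed or already embedded. Map a seed x to an unused vertex v of its pool with |E(v)∩U⁺|≤ηk/2. If the parent of x is a seed, also require v to be adjacent to its image.

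Such a vertex exists. Indeed, |U⁺|=O(k), and each vertex lies in E(v) for only an o(1) proportion of the pool. So the condition on E(v) excludes only an o(1) proportion of the pool. It does not exclude c in Case II, since E(c)=∅.

Immediately after placing x, map the roots z of its remote shrubs to distinct vertices of E(v)∖U⁺. There is room by (Z) and the definition of p^χ. Then embed all the subtrees T_z together by Lemma 7.

Their total size is within the limit of that lemma. For x≠r they lie in T_x. For x=r they are end shrubs, and (Z) applies.

This step uses no vertex of Γ∖Σ, and only O(1) vertices of Σ.

### Step 5: the other shrubs

Consider the shrubs that are neither embedded nor postponed. Their homes are clusters, and their seeds lie in the pools. If such a shrub has type χ and home V_i, then n_i^χ≥1. The images of its one or two seeds each have at least (n_i^χ+3)u neighbours in V_i.

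**Reservoirs.** In each cluster choose Q_i⊆V_i∖Σ with |Q_i|≤u. Require that every seed image in the pools with at least 4u neighbours in V_i has at least u/q neighbours in Q_i. A random subset works, since there are boundedly many seeds.

**Reserved roots.** For each shrub with home V_i, reserve a distinct vertex of V_i∖(Q_i∪Σ) adjacent to the image of its parent seed.

To see that this is possible, recall that the root load of type χ in V_i lies on the first n_i^χ slots. By (5), there are at most n_i^χu+λ such shrubs of type χ, and at most max(n_i^C,n_i^D)u+2λ in total. So we may reserve greedily, starting with the type for which n_i^χ is smaller.

**Targets.** A *target* of the group (χ,V_i) is a cell P with π_χ(V_i,P)>0. It is either a cluster forming a dense pair with V_i, or the clique Z_i. In the latter case V_i is open, because a home is never outer.

Give the target the quota ua₂^χπ_χ(V_i,P)+λ. Call it *available* while the shrubs of the group sent to it have at most this many even vertices. By (5), some target is always available. We send shrubs only to available targets, so each quota is exceeded by at most λ.

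Within the core, odd vertices will be embedded only in their home, and even vertices only in their target. Each vertex of H has load at most 1. So at most (q−3)u+6tλ≤(q−2)u vertices of V_j∖(Q_j∪Σ) are ever reserved or used.

Let F_j be the current set of unreserved, unused vertices of V_j∖(Q_j∪Σ). This set only shrinks, and always |F_j|≥u/2.

**Choosing a root.** Call v∈V_i *suitable* for a target V_j if it has at least 3εm neighbours in F_j. Call it suitable for the target Z_i if it has at least ρk neighbours outside U⁺. Since F_j shrinks and U⁺ grows, an unsuitable vertex stays unsuitable.

At any time, at most εm vertices of V_i are unsuitable for a given target. For a cluster, this follows from (R). For Z_i, take ℓ witnessing that V_i is open. An unsuitable v has |E_ℓ(v)∩U⁺|≥(η−ρ)k, while Σ_v|E_ℓ(v)∩U⁺|=o(k²). So only o(k) vertices are unsuitable.

Process the shrubs in order of the depth of their roots. Let the current shrub have root z and home V_i. If its reserved vertex is suitable for an available target, let v be this vertex and send the shrub to that target.

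Otherwise *reject* the reserved vertex and choose any available target. Let v be an unused vertex of Q_i that is suitable for this target and adjacent to the image of the parent seed.

A currently available target was available at all earlier times. So every vertex rejected so far in the group is unsuitable for it, and each group has at most εm rejections. Besides these replacements, we use Q_i only once for each lower seed. Thus at most 2εm+O(1) vertices of Q_i are ever used. Since u/q=q²εm, the required vertex v exists.

**Embedding the shrub.** Map z to v.

If the target is Z_i, map the children of z to neighbours of v outside U⁺, and embed the rest of T_z by Lemma 7. Abandon any earlier images of vertices of T_z, and skip the other shrubs in T_z.

Now suppose the target is V_j. For an end shrub, put B=F_j. Otherwise let z′ be the parent of the lower seed. By (R), there is an unused v′∈Q_i adjacent to the image of that seed and with at least |F_j|/(2q) neighbours in F_j. Put B=N(v′)∩F_j.

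In both cases |B|≥m/(4q²). Call a vertex of F_i *typical* if it has at least 3εm neighbours in B. Call a vertex of F_j typical if it has at least 3εm neighbours in F_i. By (R), all but εm vertices of each set are typical.

Embed the rest of the shrub greedily on typical vertices. Put the children of z in F_j, and the subsequent levels alternately in F_i and B. Each vertex has at least 2εm>ρk candidates, so this succeeds.

If z′ exists, move its image to v′. Its distance from z is even and at least 4. So all its neighbours in the shrub are mapped into B⊆N(v′), and the shrub is correctly joined to both seeds.

### Step 6: the postponed subtrees

In Case I the embedding is complete. In Case II, take the boundedly many maximal postponed subtrees T_x in turn. The parent of x is mapped to some v∈𝒟.

Only O(1) vertices of L(v)⊆Σ have been used. Also g(U⁺)=O(1), while |L(v)|→∞. So some unused c′∈L(v) has at least (1/2+η)k neighbours outside U⁺. Map x to c′ and its children to such neighbours, and embed the rest of T_x by Lemma 7.

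In both cases T⊆G, a contradiction. This proves Theorem 1. ∎
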